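\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\bd}{\partial}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title{On Heegaard Splittings of Wild 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a non-compact orientable 3-manifold with compact boundary and finitely generated fundamental group. We prove that every infinite genus Heegaard splitting of $M$ is stabilized, which answers a question of Taylor. We also prove that such a splitting is determined by its germ at infinity, its partition of $\bd M$, and one integer. Stabilization is therefore a bijection on isotopy classes. The germ at infinity can carry a great deal of information: the Whitehead manifold has continuum many Heegaard splittings. We classify an explicit family of them by an integer and an infinite set of natural numbers, taken modulo finite sets. The main tools are a Casson--Gordon theorem with no hypothesis on the ends and a uniqueness theorem for amalgamations in chains of Whitehead link exteriors.
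\end{abstract}

\maketitle

\section{Introduction}

An open 3-manifold can have the homotopy type of a compact manifold without being the interior of one. Whitehead's contractible manifold is the oldest example. Such wild manifolds have Heegaard splittings, and it is natural to ask how much of the wildness the splittings detect.

The tame case is understood. Frohman and Meeks \cite{FM97} proved that $\R^3$ has a single splitting of infinite genus. Taylor \cite{Ta07} proved that if a compact 3-manifold has non-empty boundary containing no spheres, then its interior has a single splitting. Both proofs work by finding trivial handles near infinity. Taylor also built a splitting of the Whitehead manifold which has trivial handles, but none near infinity. He asked whether a one-ended irreducible manifold with finitely generated fundamental group can have an infinite genus splitting with no trivial handles at all \cite[Section 2.4]{Ta07}.

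This paper shows that it cannot, and that neither irreducibility nor the number of ends matters. It also shows that the Whitehead manifold is as far as possible from having a unique splitting. Two definitions are needed for the statements. The standard ones are recalled in Section \ref{definitions}.

\begin{definition}
A compact connected 3-manifold is \defn{elementary} if capping off its boundary spheres gives either $S^3$ or a connected sum of products $(\text{closed surface})\times I$.
\end{definition}

\begin{definition}
Two Heegaard splittings $U\cup_S V$ and $U'\cup_{S'}V'$ \defn{agree at infinity} if $U=U'$ and $V=V'$ outside a compact submanifold $C$ transverse to both surfaces. Their \defn{relative genus} is $\frac12(\chi(S'\cap C)-\chi(S\cap C))$. It does not depend on $C$.
\end{definition}

\subsection{Main Results}
Throughout, $M$ is a connected, orientable, non-compact 3-manifold with compact (possibly empty) boundary.

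Casson and Gordon \cite{CG87} obtained an incompressible surface from any weakly reducible, irreducible splitting of a closed manifold. An infinite genus splitting has an unlimited supply of weak reductions, and the first theorem turns them into an unlimited supply of incompressible surfaces. Theorem \ref{CG} is a version which needs no assumption on homology.

\begin{thmA}
Suppose that $b_1(M)$ is finite and that $M$ has an unstabilized Heegaard splitting of infinite genus. Then $M$ contains infinitely many disjoint compact non-elementary submanifolds with incompressible boundary.
\end{thmA}

The second theorem answers Taylor's question. It also shows that the non-uniqueness familiar from compact manifolds cannot take place in a compact part of $M$.

\begin{thmB}
Suppose that $\pi_1(M)$ is finitely generated.
\begin{enumerate}
\item Every infinite genus Heegaard splitting of $M$ is stabilized.
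\item Suppose that two infinite genus splittings of $M$ agree at infinity, have relative genus zero, and partition $\bd M$ in the same way. Then they are isotopic by a compactly supported isotopy.
\end{enumerate}
Consequently, stabilization is a bijection on the set of proper ambient isotopy classes of infinite genus splittings of $M$.
\end{thmB}

One consequence is that Waldhausen's theorem holds in every simply connected open 3-manifold: each splitting of positive genus is stabilized. Another is that $\R^3$ is the only contractible open 3-manifold with an unstabilized splitting (Corollary \ref{contractible}).

By Theorem B, stabilization generates an action of $\Z$ on the infinite genus splittings. For the tame manifolds above, it acts on a single point. For the Whitehead manifold it has continuum many free orbits.

\begin{thmC}
For each infinite set $P\subset\N$ and each $k\in\Z$ there is a Heegaard surface $S(P,k)$ in the Whitehead manifold $W$, such that $S(P,k+1)$ is the stabilization of $S(P,k)$ and the following holds. The surfaces $S(P,k)$ and $S(P',k')$ are properly ambient isotopic if and only if $k=k'$ and the symmetric difference of $P$ and $P'$ is finite.

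Moreover, $W$ has continuum many Heegaard splittings even up to homeomorphism and finitely many stabilizations.
\end{thmC}

By the zero-one law, a real-valued Borel function of $P$ which ignores finite changes is constant almost everywhere. So no countable list of such numerical invariants classifies these splittings. Theorem C classifies the family $S(P,k)$. We do not classify all splittings of $W$.

\subsection{Outline}
Section \ref{examples} reviews amalgamation and constructs the surfaces $S(P,k)$. Section \ref{cutsection} proves Theorem A, and Section \ref{fg} deduces Theorem B. Section \ref{chains} concerns compact manifolds. It shows that an amalgamation of genus two splittings of Whitehead link exteriors remembers how it was assembled. Section \ref{whitehead} uses this to prove Theorem C.

\subsection{History}
Waldhausen \cite{Wa68} classified the splittings of $S^3$, and Scharlemann and Thompson \cite{ST93} classified those of $(\text{closed surface})\times I$. Frohman and Meeks \cite{FM97} introduced non-compact splittings in order to study minimal surfaces. They proved that splittings with trivial handles near infinity are unique, and Taylor \cite{Ta07} extended this to manifolds with many ends. Our proof of Theorem B(2) uses their idea of importing trivial handles from another part of the surface.

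Taylor proved a Casson--Gordon theorem for eventually end-irreducible manifolds. His surfaces exhaust the manifold, and they are incompressible in the complement of a fixed compact set. Ours need not exhaust the manifold, but they are incompressible in all of it. This is what allows us to use $\pi_1(M)$.

Taylor's splitting of $W$ is our $S(\N,0)$. He distinguished it from the standard splitting by using a genus bound of Scharlemann and Schultens \cite{SS01}, which we also rely on. That bound cannot separate the surfaces $S(P,0)$ from one another, because their genera grow at the same rate.

Bachman \cite{Ba13} proved uniqueness theorems for amalgamations along sufficiently complicated gluing maps. The gluing maps in $W$ are very simple, so those theorems do not apply. We do use his theory of sequences of generalized Heegaard splittings \cite{Ba08}, and Section \ref{disccomplex} adapts the main argument of \cite{Ba10}.

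\subsection{Definitions}\label{definitions}
\subsubsection*{Notation}
All manifolds are orientable and $\N=\{1,2,\dots\}$. We write $\eta(\cdot)$ for a regular neighborhood and $|\cdot|$ for the number of components. The genus $g(F)$ of a compact surface is the sum of the genera of its components. The genus of a non-compact surface is the supremum of the genera of its compact subsurfaces. As in \cite{Ta07}, every 2-sphere counts as incompressible. A \defn{compact isotopy} is an ambient isotopy with compact support.

\subsubsection*{Heegaard Splittings}
Let $F$ be a closed surface, possibly empty and possibly containing spheres. A \defn{compressionbody} is a connected manifold obtained from $F\times I$ and countably many balls by attaching a locally finite family of 1-handles away from $F\times\{0\}$. Its \defn{negative boundary} $\bd_-$ is $F\times\{0\}$, and the rest of its boundary is $\bd_+$. Cutting a compressionbody along finitely many discs with boundary in $\bd_+$ gives compressionbodies. Every compact subset lies in a compact piece cut off in this way. See \cite[Sections 3 and 4]{Ta07}.

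A \defn{Heegaard splitting} $M=U\cup_S V$ is a decomposition into two compressionbodies with $S=\bd_+U=\bd_+V$. A splitting of a disconnected manifold is a splitting of each component. A splitting is \defn{stabilized} if some ball meets $S$ in an unknotted once-punctured torus. Replacing this torus by a disc gives a Heegaard surface of which $S$ is a \defn{stabilization}. Since $S$ is connected, stabilization is unique up to compact isotopy.

\subsubsection*{Compact Splittings}
We use the following theorems about compact manifolds.
\begin{enumerate}
\item[(H1)] (Reidemeister--Singer) Two splittings with the same partition of the boundary have a common stabilization.
\item[(H2)] A splitting of $S^3$ of positive genus is stabilized \cite{Wa68}. For a closed connected surface $G$, a splitting of $G\times I$ of genus greater than $2g(G)$ is stabilized \cite{ST93}.
\item[(H3)] (Strong Haken theorem \cite{Sc24}) Given disjoint properly embedded discs and spheres, a Heegaard surface can be isotoped to meet each in at most one circle. The resulting annuli can be taken vertical in a collar of $\bd_-$ which is cut off by discs. Spheres are allowed in the boundary of the manifold.
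\end{enumerate}

\section{Examples}\label{examples}

\subsection{Cuts and Amalgamation}\label{cuts}
The following is a form of Casson and Gordon's weak reduction which suits non-compact surfaces.

\begin{definition}
A \defn{cut} of $M=U\cup_S V$ is a decomposition $M=X\cup_F Y$ along a closed surface $F\subset\interior M$ such that:
\begin{enumerate}
\item $R=F\cap S$ is a compact subsurface of $S$;
\item $F$ is obtained by capping off $\bd R$ with discs properly embedded in $U$ or $V$;
\item along $R$, the compressionbody $V$ lies on the $X$ side and $U$ lies on the $Y$ side.
\end{enumerate}
We allow $X$, $Y$ and $F$ to be disconnected.
\end{definition}

Let $V_X$ be the part of $V$ in $X$. It is cut off from $V$ by discs, so its components are compressionbodies. Let $S_X$ be $\bd_+V_X$, pushed slightly into $V_X$. The other side of $S_X$ in $X$ is built from a collar of $S_X$ by attaching 2-handles and 3-handles. The 2-handles come from the discs of $F$ in $U$ and from the cocores of the part of $U$ in $X$. Thus $S_X$ is a Heegaard surface for $X$, with $F$ on its $U$ side. In the same way $Y$ has a Heegaard surface $S_Y$, with $F$ on its $V$ side. We call these the \defn{induced} splittings.

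Conversely, suppose that $X=U_X\cup V_X$ and $Y=U_Y\cup V_Y$ are splittings with $F\subset\bd_-U_X$ and $F\subset\bd_-V_Y$. Choose finitely many discs which cut off collars of $F$ from $U_X$ and $V_Y$, and whose projections to $F$ are disjoint. Collapse the collars onto $F$. What remains of $U_X$ is now attached to $U_Y$ along discs, and what remains of $V_Y$ is attached to $V_X$ along discs. The result is a splitting of $M$ with a cut along $F$, called the \defn{amalgamation} \cite{Sch93}. A splitting with a cut is the amalgamation of its induced splittings.

Up to compact isotopy, the amalgamation depends only on the compact isotopy classes of $S_X$ and $S_Y$. For compact manifolds, see \cite[Proposition 3.1]{La08}. The general case is the same, since two choices of discs differ by finitely many handle-slides in a compact piece. Stabilizing a component of $S_X$ or $S_Y$ stabilizes the amalgamation. Amalgamating splittings of genera $g$ and $g'$ along a separating torus gives genus $g+g'-1$.

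Every splitting has cuts in which $X$ is compact and as large as we like. Choose compact pieces $A\subset U$ and $B\subset V$, cut off by discs, with $A\cap S\subset\interior(B\cap S)$, and let $X=A\cup B$. These are the balanced submanifolds of \cite{FM97,Ta07}, so we call such a cut \defn{balanced}. The surface $S_X$ contains copies of $A\cap S$ and $R$ with disjoint interiors. Since $g(R)=g(F)$, a balanced cut satisfies
\begin{equation}\label{balanced}
g(S_X)-g(F)\geq g(A\cap S).
\end{equation}

\subsection{Chains}\label{chaindef}
Let $E$ be the exterior of the Whitehead link. On each boundary torus, let $\mu$ and $\lambda$ be the meridian and longitude. We need the following facts.
\begin{enumerate}
\item[(E1)] The interior of $E$ is hyperbolic. So $E$ is irreducible, its boundary is incompressible, and its incompressible annuli and tori are boundary-parallel.
\item[(E2)] The link is a 2-bridge link with determinant $8$ and linking number $0$. A symmetry exchanges its two unknotted components.
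\item[(E3)] Filling one boundary torus gives a solid torus only when the slope is $\mu$. Indeed, homology forces the slope to be $\mu+q\lambda$, and for $q\neq0$ this filling is the exterior of a non-trivial twist knot.
\item[(E4)] The interior of $E$ is a regular ideal octahedron with its faces identified \cite[Section 3.3]{Th97}. The symmetric horoball packing of the octahedron gives two cusps with disjoint interiors. The \defn{large cusp} is tiled by four unit squares and the \defn{small cusp} by two. Both have shape $\lambda/\mu=2+2i$; see, for example, \cite{CD26}. So $p\mu+q\lambda$ has length $|p+q(2+2i)|$ on the small cusp, and $\sqrt2$ times this on the large cusp. By symmetry, either cusp may be taken to be the large one.
\end{enumerate}

There are genus two splittings of $E$ of both possible kinds. An unknotting tunnel joining the two upper bridges gives one with both boundary tori on the same side. Tubing the bridge sphere along the upper bridge of one component and the lower bridge of the other gives one with the tori on opposite sides. We call these the \defn{non-separating} and the \defn{separating} splitting.

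\begin{definition}
A \defn{chain} of length $\ell\geq1$ is a union $Z=E_1\cup\dots\cup E_\ell$ of copies of $E$, where $E_j$ is glued to $E_{j+1}$ along a torus $T_j$ by a map exchanging the slopes $\mu$ and $\lambda$.
\end{definition}

Choose a genus two splitting of each $E_j$. Name their sides so that each $T_j$ lies on the $U$ side of one adjacent splitting and on the $V$ side of the other. Amalgamating gives a splitting of $Z$ of genus $\ell+1$. Give $T_j$ the \defn{sign} $+$ if it is on the $U$ side in $E_j$, and the sign $-$ otherwise. Then $T_{j-1}$ and $T_j$ have opposite signs exactly when $E_j$ has a non-separating splitting. More generally, a cut $X\cup_F Y$ along a torus isotopic to $T_j$ has sign $+$ if $X$ is the side corresponding to $E_1\cup\dots\cup E_j$, and sign $-$ otherwise.

No splitting of $Z$ has genus less than $\ell+1$. To see this, fill $\bd Z$ so that the end pieces remain hyperbolic. This does not raise the Heegaard genus. By \cite{SS01}, a closed irreducible manifold with $\ell$ non-Seifert pieces in its JSJ decomposition has genus at least $\ell+1$. We call a splitting of $Z$ of genus $\ell+1$ \defn{minimal}.

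\subsection{Splittings of the Whitehead Manifold}\label{construction}
Write $W=K_0\cup E_1\cup E_2\cup\cdots$, where the $E_j$ are glued as in a chain and $K_0$ is a solid torus filling $E_1$ along $\mu$. Let $K_n=K_0\cup E_1\cup\dots\cup E_n$. This is a solid torus with boundary $T_n$. For $a<b$, let $Z_{a,b}$ be the chain between $T_a$ and $T_b$.

Let $P=\{n_1<n_2<\cdots\}$ be an infinite subset of $\N$, and put $n_0=0$. Give $E_n$ the non-separating splitting if $n\in P$ and the separating splitting otherwise. Amalgamate these within each block $Z_{n_{i-1},n_i}$. Each block then has both of its boundary tori on the same side. Give $K_0$ its genus one splitting.

We now amalgamate along all the tori $T_{n_i}$ at once, as in \cite[Section 2.3]{Ta07}. We make the choices of discs and collars depend only on the block in which they lie. Each side of the resulting surface is a locally finite union of compact handlebodies glued along discs. So we obtain a Heegaard surface $S(P,0)$ for $W$. For $k>0$, let $S(P,k)$ be the result of stabilizing it $k$ times inside $K_0$. Negative $k$ will be dealt with in Section \ref{whitehead}. For $k\geq0$ the construction has the following properties.
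\begin{enumerate}
\item[(S1)] For each $n\in P$ there is a cut along $T_n$, and it induces a splitting of $K_n$ of genus $n+1+k$.
\item[(S2)] For $a<b$ in $P$, the induced splitting of $Z_{a,b}$ is the amalgamation of the chosen genus two splittings. It coincides with $S(P,k)$ outside a thin collar of $\bd Z_{a,b}$.
\item[(S3)] Up to an overall sign, the sign of $T_n$ is $(-1)^{|P\cap[1,n]|}$.
\end{enumerate}

\section{A Non-compact Casson--Gordon Theorem}\label{cutsection}

The first lemma is the basic move of \cite{CG87}. What matters for us is that it leaves one of the two induced splittings unchanged.

\begin{lemma}\label{compress}
Let $X\cup_F Y$ be a cut of $S$, and let $D\subset X$ be a compressing disc for $F$. Obtain $X'$ by removing $\eta(D)$ from $X$, and let $Y'=Y\cup\eta(D)$. After a compact isotopy of $S$, the decomposition $X'\cup Y'$ is a cut. Moreover $S_{Y'}=S_Y$, and $S_{X'}$ is obtained from $S_X$ by a compact isotopy and one compression which depend only on $S_X$ and $D$. The same holds with $X$ and $Y$ exchanged.
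\end{lemma}

\begin{proof}
The disc $D$ must meet $S_X$, since $F$ is incompressible in $U_X$. We claim that after a compact isotopy of $S_X$, it consists of a disc in $V_X$ and a vertical annulus in $U_X$. If $X$ is compact, this is (H3). Otherwise, take a balanced cut of $S_X$ whose compact side contains $D$ and $\bd X$. Apply (H3) to the splitting induced on that side, and amalgamate again using a collar which misses $D$.

Now amalgamate $S_X$ and $S_Y$. Use a collar in which the annulus is vertical, and discs whose projections miss $\bd D$. The result is compactly isotopic to $S$. In this position $\bd D$ lies in the interior of $R$, and $D$ is properly embedded in $V$. Remove a neighborhood of $\bd D$ from $R$ and cap off with two copies of $D$. This gives the cut $X'\cup Y'$. The part of $U$ in $Y$ has not changed, and $V_X$ has been cut along $D$.
\end{proof}

The dual graph of a cut has a vertex for each component of $X$ and of $Y$, and an edge for each component of $F$. Its first Betti number is $b(F)=|F|-|X|-|Y|+1$.

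\begin{theorem}\label{CG}
Let $S$ be an infinite genus Heegaard surface in $M$, and let $n\in\N$. After a compact isotopy, $S$ has a cut $X\cup_F Y$ in which $X$ is compact, $F$ is incompressible in $M$, and
\[ g(S_X)-g(F)+b(F)\geq n. \]
\end{theorem}

\begin{proof}
By (\ref{balanced}), a large enough balanced cut satisfies the inequality. As long as $F$ is compressible, apply Lemma \ref{compress}. The side $X$ remains compact, and the process stops because $F$ is a closed surface. It remains to see that the left side of the inequality never decreases.

We have $g(S_X)=|X|-\frac12\chi(S_X)$ and $g(F)=|F|-\frac12\chi(F)$. Hence
\[ g(S_X)-g(F)+b(F)=\tfrac12\big(\chi(F)-\chi(S_X)\big)-|Y|+1. \]
A compression in $X$ raises both $\chi(F)$ and $\chi(S_X)$ by two and does not change $|Y|$. A compression in $Y$ raises $\chi(F)$ by two, does not change $S_X$, and raises $|Y|$ by at most one.
\end{proof}

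\begin{lemma}\label{elementary}
A Heegaard splitting of an elementary manifold $N$ of genus greater than $g(\bd N)$ is stabilized.
\end{lemma}

\begin{proof}
Capping off the boundary spheres does not affect whether a splitting is stabilized, since the caps can be moved out of any given stabilizing ball. By (H3), the capped splitting is a splitting of $S^3$ or a connected sum of splittings of products $G\times I$. In the second case, some summand has genus greater than $2g(G)$. Now apply (H2).
\end{proof}

\begin{proof}[Proof of Theorem A]
For any cut, some $b(F)$ components of $F$ have non-separating union. So $b(F)\leq b_1(M)$. Apply Theorem \ref{CG} with $n>b_1(M)+g(\bd M)$. Since $\bd X\subset F\cup\bd M$, we get $g(S_X)>g(\bd X)$. Hence some component $N_1$ of $X$ has an induced splitting of genus greater than $g(\bd N_1)$. This splitting is unstabilized because $S$ is. By Lemma \ref{elementary}, $N_1$ is not elementary.

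Since $X$ is compact, some component $M_1$ of $Y$ has an induced splitting of infinite genus. This too is unstabilized. A non-separating system of closed surfaces in $M_1$ is non-separating in $M$, so the bound $b(F)\leq b_1(M)$ holds for cuts in $M_1$. We can therefore repeat the argument in $M_1$, and so on.

This gives non-elementary submanifolds $N_1,N_2,\dots$ with disjoint interiors. Their frontiers are incompressible in $M$, because the frontier of each $M_i$ is. Discard the finitely many which meet $\bd M$, and shrink the others slightly.
\end{proof}

\section{Manifolds with Finitely Generated Fundamental Group}\label{fg}

We will use the following standard fact twice. If a finitely generated group is the fundamental group of a finite graph of groups with finitely generated edge groups, then the vertex groups are finitely generated. So if $\pi_1(M)$ is finitely generated and we cut $M$ along a closed incompressible surface, each piece has finitely generated fundamental group.

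\begin{lemma}\label{finite}
If $\pi_1(M)$ is finitely generated, there is a bound on the number of disjoint compact non-elementary submanifolds of $\interior M$ with incompressible boundary.
\end{lemma}

\begin{proof}
Let $G=\pi_1(M)$ have rank $\rho$, and let $N_1,\dots,N_r$ be such submanifolds. Each complementary piece has finitely generated fundamental group. By the relative core theorem \cite{Mc86}, it has a compact submanifold which contains its frontier and whose inclusion is an isomorphism on $\pi_1$. The union of these cores and the $N_i$ is a compact manifold $K$ with $\pi_1(K)=G$, in which the surfaces $\bd N_i$ are incompressible.

In each $N_i$ and each core, choose spheres which cut it into punctured irreducible manifolds. Cut $K$ along these spheres and along the spheres in the surfaces $\bd N_i$. Cap off all boundary spheres and call the result $K'$. Its components are irreducible, since they are unions of irreducible pieces along incompressible surfaces.

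The group $G$ is the free product of the groups of the components of $K'$ and the fundamental group of the graph dual to the spheres. By Grushko's theorem, at most $\rho$ components of $K'$ fail to be simply connected, and at most $\rho$ of the $N_i$ contain a sphere which is non-separating in $N_i$.

Each remaining $N_i$ is non-elementary, so it contributes a piece $N_i'\subset K'$ which is neither $S^3$ nor a product. If $N_i'$ is closed, it is a component of $K'$, and by the Poincar\'e conjecture \cite{MT07} it is not simply connected. This happens at most $\rho$ times.

Otherwise $N_i'$ is a non-product submanifold with incompressible boundary in one of at most $\rho$ Haken components of $K'$. The group of that component is a free factor of $G$, so it has one of finitely many isomorphism types. Only finitely many compact Haken manifolds have a given fundamental group \cite{Jo79,Sw80}. Thus the component belongs to a finite list which depends only on $G$.

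In each manifold on the list, Kneser--Haken finiteness \cite[Chapter III]{Ja80} bounds the number of parallelism classes in a disjoint family of closed incompressible surfaces. Each class is adjacent to at most two non-product pieces. This bounds $r$ in terms of $G$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Theorem A and Lemma \ref{finite}. A destabilization of an infinite genus splitting still has infinite genus. So every such splitting is an $n$-fold stabilization for every $n$.

For part (2), let $S$ and $S'$ be the two surfaces. It is not enough that each has many trivial handles. We need handles which they have in common.

Choose a balanced cut $X\cup_F Y$ of $S$, so large that the two splittings agree on a neighborhood of $Y$. It is also a cut of $S'$, and
\begin{equation}\label{same}
S_Y=S'_Y,\qquad \chi(S_X)=\chi(S'_X).
\end{equation}
As long as $F$ is compressible, choose a compressing disc and apply Lemma \ref{compress} to both $S$ and $S'$ with this same disc. If the disc is in $X$, the splitting of $Y$ does not change and both Euler characteristics rise by two. If it is in $Y$, the splittings of $X$ do not change, and $S_Y$ and $S'_Y$ change in the same way. So (\ref{same}) is preserved, and we may assume that $F$ is incompressible.

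The splittings $S_X$ and $S'_X$ partition $\bd X$ in the same way. By (H1), they become isotopic after we stabilize their components finitely many times. By (\ref{same}), the total number of stabilizations is the same for both. Call it $n$.

Some component of $Y$ has an induced splitting of infinite genus. Its fundamental group is finitely generated, because $F$ is incompressible. By part (1), $S_Y$ is an $n$-fold stabilization of a splitting $S^0_Y$. Stabilization commutes with amalgamation. So, up to compact isotopy, $S$ is the amalgamation of $S^0_Y$ with the stabilized $S_X$, and $S'$ is the amalgamation of $S^0_Y$ with the stabilized $S'_X$. These two amalgamations are compactly isotopic, which proves (2).

Finally, stabilization is surjective by (1). Suppose that two splittings have properly isotopic stabilizations. After an isotopy, both are destabilizations of a single surface. They then agree at infinity and have relative genus zero, so they are isotopic by (2).
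\end{proof}

\begin{corollary}\label{contractible}
Every Heegaard splitting of positive genus of a simply connected open 3-manifold is stabilized. A contractible open 3-manifold has an unstabilized splitting if and only if it is homeomorphic to $\R^3$.
\end{corollary}

\begin{proof}
By Theorem B we need only consider a surface $S$ of finite genus. Take a balanced cut in which $A\cap S$ has the same genus as $S$. Then $R$ is planar and $F$ consists of spheres. So $X$ is simply connected, and hence is a punctured 3-sphere. If $S$ has positive genus, it is stabilized by Lemma \ref{elementary}.

Suppose in addition that the manifold is contractible. Every sphere in it bounds a ball, so $X$ lies in a ball. Since $X$ is arbitrarily large, the manifold is $\R^3$ by \cite{Br61}. Conversely, a plane is an unstabilized Heegaard surface in $\R^3$.
\end{proof}

\section{Minimal Splittings of Chains}\label{chains}

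\subsection{Introduction}
In this section $Z=E_1\cup\dots\cup E_\ell$ is a chain and $Z=U\cup_H V$ is a minimal splitting. Our goal is the following.

\begin{theorem}\label{unique}
Suppose that $H$ is an amalgamation of genus two splittings of $E_1,\dots,E_\ell$. Then every cut of $H$ along a torus isotopic to $T_j$, $1\leq j<\ell$, has the same sign as $T_j$. It induces a splitting of genus $j+1$ on the side corresponding to $E_1\cup\dots\cup E_j$.
\end{theorem}

A \defn{meridian} is an essential simple closed curve on $H$ which bounds a disc in $U$ or $V$. No meridian bounds on both sides, since $H$ is unstabilized and $Z$ is irreducible. The \defn{disc complex} $\Gamma(H)$ has a vertex for each isotopy class of meridians and a simplex for each finite disjoint collection. The splitting is \defn{weakly reducible} if it has disjoint meridians on opposite sides, and \defn{strongly irreducible} otherwise. Most of the work goes into the next statement, which applies to every minimal splitting.

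\begin{proposition}\label{notcritical}
If a minimal splitting $H$ of a chain is weakly reducible, then $\Gamma(H)$ is simply connected.
\end{proposition}

When $\ell=1$ the splitting is always strongly irreducible. A weak reduction would decompose $E$ along tori and spheres into pieces of Heegaard genus at most one, which is impossible for a hyperbolic manifold. So we assume from now on that $\ell\geq2$.

Here is an outline. Section \ref{position} shows that if $H$ is weakly reducible and meets the tori essentially, then one of its pieces compresses to exactly one side. Section \ref{disccomplex} uses this to attach a contractible subcomplex of $\Gamma(H)$ to every position of $H$, and these subcomplexes fill in any loop. Section \ref{sog} deduces Theorem \ref{unique}.

\subsection{Essential Positions}\label{position}
A \defn{collar system} $N$ is a disjoint union of product regions, one for each torus $T_j$. We allow a region to degenerate to a single torus. Cutting $Z$ along $N$ leaves copies $E_j'$ of the $E_j$. We say that $H$ is \defn{reduced} if it meets the tori $T_j$ transversally, in curves essential on the tori, and no component of any $Q_j=H\cap E_j$ is an annulus.

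\begin{lemma}\label{count}
Suppose that $H$ meets $\bd N$ transversally, in curves essential on $\bd N$. Then $\chi(H\cap E_j')=-2$ for each $j$, and $H\cap N$ consists of annuli.

Call the non-annular components of the surfaces $H\cap E_j'$ \defn{cores}, so that the complement of the cores in $H$ is a union of annuli. The tori can be isotoped so that $H$ is reduced. Up to isotopy in $H$, the surface $Q_j$ is then the union of the cores in $E_j'$ and the complementary annuli which have both ends on these cores.
\end{lemma}

\begin{proof}
No piece of $H$ is a disc. If $H\cap E'_j$ were empty or consisted of annuli, then by (E1) a smaller copy of $E_j'$ would miss $H$. Then $\pi_1(E)$ would inject into $\pi_1(U)$ or $\pi_1(V)$. These groups are free products of abelian groups, while $\pi_1(E)$ is non-abelian and freely indecomposable. So $\chi(H\cap E_j')<0$.

Since $H$ separates, it meets each torus in an even number of curves. So $\chi(H\cap E'_j)$ is even, and hence at most $-2$. As $\chi(H)=-2\ell$, the first statement follows.

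Now take one boundary torus from each region of $N$. If some piece of $H$ cut along these tori is an annulus, it is boundary-parallel. Move the torus across the region of parallelism. This removes some curves of intersection and creates none. The first statement holds both before and after the move, so the region contained no core. Eventually $H$ is reduced, and no core has crossed a torus. Each complementary annulus now meets the tori at most once. By parity, it misses them exactly when its two ends lie in the same piece.
\end{proof}

Note that a reduced surface meets every $T_j$, because it is connected and meets every $E_j$.

\begin{lemma}\label{onesided}
If $H$ is reduced and weakly reducible, then some $Q_j$ is compressible in $E_j$ to exactly one side.
\end{lemma}

\begin{proof}
Suppose that every $Q_j$ is either incompressible or compressible to both sides. We show that $H$ is strongly irreducible. Since $\bd E_j$ consists of tori and $Q_j$ has no annular component, an incompressible $Q_j$ is also $\bd$-incompressible.

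\medskip\noindent\textit{Step 1: A compressible $Q_j$ is a meridional bridge surface.}
Let $Q=Q_j$ be compressible. It is not a union of two pairs of pants, so it is a four-holed sphere or a twice-holed torus. It divides $E_j$ into connected pieces $U_j\subset U$ and $V_j\subset V$.

Compress $Q$ along a disc $D\subset U_j$. We obtain two annuli, one annulus, or an annulus and a torus. The annuli are boundary-parallel, so they separate $E_j$. It follows that each component of the compressed surface cuts off its own component of $U_j-\eta(D)$.

The component cut off by an annulus is its solid torus of parallelism, since $\pi_1(E)$ does not inject into $\pi_1(U)$. The component cut off by a torus is a piece of $U$ cut off by a disc, so it is a solid torus or $T^2\times I$. The same description applies to $V_j$.

Fill each torus of $\bd E_j$ which meets $Q$ along the slope of $\bd Q$, and cap off $Q$ with meridian discs. Call the results $\widehat E$ and $\widehat Q$. Each solid torus of parallelism becomes a ball, containing a trivial arc of the core of a filling. Thus $\widehat Q$ is a Heegaard surface of $\widehat E$, and the cores of the fillings are in bridge position. There are two cases.
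\begin{enumerate}
\item[(a)] $\widehat Q$ is a sphere. Both sides are balls, so $\widehat E=S^3$ and both tori were filled. Each filling core has one bridge and is therefore unknotted. So either filling alone gives a solid torus. By (E3) both slopes are $\mu$, and $\widehat Q$ is a 2-bridge sphere for the Whitehead link.
\item[(b)] $\widehat Q$ is a torus. Both curves of $\bd Q$ lie on one torus, so $\widehat E$ has one boundary component. One side of $\widehat Q$ is a solid torus and the other is $T^2\times I$. Hence $\widehat E$ is a solid torus, and by (E3) the slope is $\mu$.
\end{enumerate}
In both cases, $Q$ has exactly two boundary curves on each torus that it meets, and they have slope $\mu$.

\medskip\noindent\textit{Step 2: At most one $Q_j$ is compressible.}
We use an inequality of Agol and Lackenby (\cite[Theorem 5.1]{Ag00}, \cite{La00}). The total length of the boundary of an incompressible, $\bd$-incompressible surface $Q$, measured on cusps with disjoint interiors, is at most $6|\chi(Q)|$. Agol states it for one cusp. The proof, which pleats $Q$ and applies the density bound for horocycle packings, is the same for several. By Lemma \ref{count}, the bound for an incompressible $Q_i$ is $12$.

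Suppose that $Q_j$ is compressible. We show by induction that for each $i>j$, the surface $Q_i$ meets $T_{i-1}$ in exactly two curves, of slope $\lambda$ in $E_i$. By Step 1, such a $Q_i$ is incompressible. The case $i=j+1$ follows from Step 1 and the definition of a chain.

Suppose that the claim holds for some $i<\ell$. In $E_i$, put the large cusp at $T_{i-1}$. By (E4), the two curves there have total length $8$. So the curves of $Q_i$ on $T_i$ have total length at most $4$ on the small cusp. Their number is positive and even. The only slopes of length at most $2$ are $\mu$, of length $1$, and $\lambda-2\mu$, of length $2$. So we have two copies of $\mu$, four copies of $\mu$, or two copies of $\lambda-2\mu$.

In $E_{i+1}$ these become two copies of $\lambda$, four copies of $\lambda$, or two copies of $\mu\pm2\lambda$. None of these slopes is $\mu$, so $Q_{i+1}$ is incompressible. On a large cusp of $E_{i+1}$, the second possibility has length $16$ and the third has length at least $10\sqrt2$. Both exceed $12$, so the first possibility holds. This completes the induction. The pieces with $i<j$ are treated symmetrically.

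\medskip\noindent\textit{Step 3: $H$ is strongly irreducible.}
Suppose that $U$ and $V$ contain disjoint essential discs. Keeping them disjoint, make their boundaries meet the tori minimally and remove all circles of intersection with the tori. From each disc take an outermost subdisc, or the whole disc if it misses the tori. Each is a compressing or $\bd$-compressing disc for some $Q_i$. So both lie in the unique $E_j$ in which $Q=Q_j$ is compressible. They meet $Q$ in disjoint essential arcs or curves $\beta_U$ and $\beta_V$.

If such an arc joins two different components of $\bd Q$, its disc is a bridge disc. If both ends lie on the same component, we can add a subdisc of the torus to get a compressing disc for $Q$.

In case (a), it follows that $\beta_U$ and $\beta_V$ have the slopes of the two rational tangles. The distance between these slopes is the determinant of the link, which is $8$. But disjoint essential arcs or curves on a four-holed sphere have slopes at distance at most $2$. This is a contradiction.

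In case (b), let $J$ be the core of the filling, and let $J\cap\widehat Q=\{p,q\}$. Say that the solid torus is on the $U$ side. Call an arc in $\widehat Q$ a \defn{shadow} if it cobounds a bridge disc with an arc of $J$. Each $\beta$ extends either to a shadow, or to a simple loop which passes through at most one of $p$ and $q$. Such a loop bounds a disc on its side whose interior misses $J$. The two extensions meet at most in $p$ and $q$.

Suppose that one of them is a loop bounding a disc in $\widehat Q$. This disc contains $p$ and $q$, and the corresponding arc of $J$ is trivial in the ball between the two discs. So an arc from $p$ to $q$ in this disc is a shadow. The other $\beta$ lies either inside or outside the disc, so the shadow can be chosen to meet it only in $p$ and $q$. Replace the loop by this shadow.

We may now assume that $\beta_V$ is a shadow, and that $\beta_U$ is either a shadow or a meridian of the solid torus. If both are shadows, then $J$ is isotopic into the boundary-parallel torus $\widehat Q$. This contradicts the hyperbolicity of $E$. Otherwise, push the arc of $J$ on the $V$ side onto $\beta_V$. Now $J$ meets a meridian disc of $\widehat E$ in at most one point. Its winding number is zero, so it can be moved off that disc. Then $\bd E$ is compressible, contradicting (E1).
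\end{proof}

\subsection{The Disc Complex}\label{disccomplex}
Let $N$ be any collar system with $\bd N$ transverse to $H$. Let $H_j(N)$ be the subsurface of $H$ which is the union of the following:
\begin{itemize}
\item the surface $H\cap E_j'$;
\item every disc in $H$ bounded by a curve of $H\cap\bd E'_j$;
\item every annulus in $H$ bounded by two curves of $H\cap\bd E_j'$ which are essential on $\bd E'_j$.
\end{itemize}
Let $\Gamma(H,N)$ be the full subcomplex of $\Gamma(H)$ spanned by the meridians which are isotopic into some $H_j(N)$. Bachman \cite{Ba10} works with the discs which are disjoint from $N$. The added annuli let us also see discs which become disjoint from $N$ once boundary-parallel annuli are pushed across the tori.

\begin{lemma}\label{carrier}
If $N\subset N^*$, then $\Gamma(H,N^*)\subset\Gamma(H,N)$. If $H$ is weakly reducible, then $\Gamma(H,N)$ is contractible.
\end{lemma}

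\begin{proof}
Each piece of $Z$ cut along $N^*$ lies in the corresponding piece $E_j'$ for $N$. Consider a disc or annulus added in the construction of $H_j(N^*)$. Its boundary lies in $E'_j$. So each part of it outside $E_j'$ lies in a subdisc, or in a subannulus with the same core, bounded by curves on $\bd E_j'$. Hence $H_j(N^*)\subset H_j(N)$, which proves the first statement.

For the second statement, suppose first that some curve of $H\cap\bd N$ is essential on $H$ and inessential on $\bd N$. Let $c$ be innermost on $\bd N$ among such curves. Then $c$ is null-homotopic in $U$ or $V$, so it is a meridian. It is a vertex of $\Gamma(H,N)$, because it lies on some $\bd E_j'$. It lies in none of the added discs or annuli, since it is essential in $H$ and null-homotopic in $Z$. So it misses the interior of every $H_i(N)$. Thus $\Gamma(H,N)$ is a cone with vertex $c$.

Otherwise, every curve of $H\cap\bd N$ is essential on both surfaces or inessential on both. Remove the inessential ones by the usual innermost disc isotopies, and then apply Lemma \ref{count}. Up to isotopy, $H_j(N)$ is the union of $Q_j$, some discs, and some annuli which are essential in $Z$. The discs and annuli contain no meridians. So $\Gamma(H,N)$ is the join of complexes $\Gamma_1,\dots,\Gamma_\ell$, where $\Gamma_j$ is spanned by the meridians in $Q_j$.

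Since the tori are incompressible, these meridians are exactly the boundaries of the compressing discs for $Q_j$ in $E_j$. By Lemma \ref{onesided}, some $\Gamma_j$ is non-empty and has all its discs on one side. Surgery of one such disc along an outermost subdisc of another gives discs with boundary in $Q_j$. So the standard surgery argument \cite{Mc91,Ch08} shows that $\Gamma_j$ is contractible. Hence the join is contractible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notcritical}]
Represent a loop in $\Gamma(H)$ by discs $D_1,\dots,D_r$, indexed cyclically, with $D_i$ disjoint from $D_{i+1}$. Choose ball neighborhoods $B_i$ of the $D_i$, with $B_i$ disjoint from $B_{i+1}$. Choose collars $T_j\times I$ so thin that no $B_i$ is contained in their union $N_0$. Let $\psi_i^t$ be an isotopy supported in $B_i$, with $\psi_i^0$ the identity and $\psi_i^1(D_i)\cap N_0=\varnothing$.

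Form a disc $\Omega$ from $r$ unit squares, with coordinates $(t_i,t_{i+1})$, by gluing them cyclically along their coordinate axes. For a point $x$ in the $i$th square, let
\[ \phi_x=\psi_i^{t_i}\circ\psi_{i+1}^{t_{i+1}},\qquad H_x=\phi_x(H). \]
We identify $\Gamma(H_x)$ with $\Gamma(H)$ by $\phi_x$. The boundary of $\Omega$ is the union of the arcs $\alpha_i=\{t_i=1\}$. For $x\in\alpha_i$, the disc $\phi_x(D_i)$ misses $N_0$.

To avoid tangencies we use parallel copies of the tori, as in \cite{Ha81}. By Sard's theorem and compactness, there is a triangulation of $\Omega$, with the $\alpha_i$ as subcomplexes, which has the following property. For each vertex $v$ there is a level torus in each $T_j\times I$ which is transverse to $H_x$ for all $x$ in the closed star of $v$.

For a simplex $\sigma$, let $N_\sigma$ be the smallest collar system of the form $\bigcup_j T_j\times[a_j,b_j]$ which contains the level tori of its vertices. Let $\Gamma_\sigma=\Gamma(H_x,N_\sigma)$ for $x\in\sigma$. By transversality this does not depend on $x$. By Lemma \ref{carrier}, each $\Gamma_\sigma$ is contractible, and $\Gamma_\tau\subset\Gamma_\sigma$ whenever $\sigma$ is a face of $\tau$. Also $\bd D_i\in\Gamma_\sigma$ whenever $\sigma\subset\alpha_i$.

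We define a map on the barycentric subdivision of $\Omega$ which sends the simplex given by a flag $\sigma_0\subset\dots\subset\sigma_m$ into $\Gamma_{\sigma_0}$. Send the barycenters in the interior of $\alpha_i$ to $\bd D_i$. Send the point $\alpha_i\cap\alpha_{i+1}$ to the midpoint of the edge from $\bd D_i$ to $\bd D_{i+1}$. Extending linearly over $\bd\Omega$ gives our loop. Since each $\Gamma_\sigma$ is contractible, the map extends over $\Omega$ one skeleton at a time.
\end{proof}

\subsection{The Proof of Theorem \ref{unique}}\label{sog}
We recall what we need about generalized Heegaard splittings (GHSs), which are due to Scharlemann and Thompson \cite{ST94}. We follow the conventions of Bachman \cite{Ba08,Ba13}.

A GHS consists of transversely oriented closed surfaces, called \defn{thin levels}, together with a compatibly oriented Heegaard surface, called a \defn{thick level}, in each complementary piece. Its genus is the genus of its amalgamation. A \defn{weak reduction} uses disjoint discs on opposite sides of a thick level. It replaces that level by the two surfaces obtained by compressing along one disc, and adds as thin the surface obtained by compressing along both. It then discards inessential spheres, boundary-parallel levels, and parallel pairs consisting of a thick and a thin level.

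A GHS is \defn{strongly irreducible} if all its thick levels are. It is \defn{critical} if one thick level is critical in its piece and the others are strongly irreducible. All we need to know about a critical surface is that it is weakly reducible and that its disc complex is not simply connected \cite{Ba10}. So, by Proposition \ref{notcritical}, no minimal splitting of a chain is critical.

The following hold in a compact irreducible manifold with incompressible boundary; see \cite{Ba08} and \cite[Sections 7--9]{Ba13}.
\begin{enumerate}
\item[(G1)] Every GHS is obtained from its amalgamation by weak reductions. Further weak reductions lead to a strongly irreducible GHS. Weak reduction does not increase genus.
\item[(G2)] The thin levels of a strongly irreducible or critical GHS are incompressible. An incompressible thin level which is not boundary-parallel survives weak reduction, up to isotopy.
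\item[(G3)] Suppose that two strongly irreducible GHSs are joined by a sequence of weak reductions and their inverses, through GHSs of genus at most $g$. Then they are joined by such a sequence in which every maximal term is critical \cite[Lemma 8.9]{Ba08}. A term is \defn{maximal} if both of its neighbors are obtained from it by weak reduction.
\end{enumerate}
In (G2) the transverse orientation also survives. If such a thin level is discarded together with a parallel thick level, then that thick level is incompressible. Both of its compressionbodies are therefore products, and the thin level on its far side is a parallel copy with the same orientation.

\begin{proof}[Proof of Theorem \ref{unique}]
Consider any GHS of $Z$ of genus at most $\ell+1$ whose thin levels are incompressible tori. These tori cut $Z$ into chains and copies of $T^2\times I$. We regard the latter as having length zero. If the pieces have lengths $\ell_i$ and their thick levels have genera $g_i$, then
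\[ \ell\geq\sum(g_i-1)\geq\sum\ell_i=\ell. \]
So $g_i=\ell_i+1$ for every $i$. Applied to the given cut, this proves the statement about genus. It also shows that no such GHS is critical, since each thick level is a torus or a minimal splitting of a chain.

Let $\mathcal G_0$ be the GHS whose thick levels are the given genus two splittings. It is strongly irreducible. The given cut defines a GHS with two thick levels. Weakly reduce it to a strongly irreducible GHS $\mathcal G_1$. By (G2), $\mathcal G_1$ has a thin level isotopic to $T_j$, with the sign of the cut.

By (G1), both $\mathcal G_0$ and $\mathcal G_1$ are obtained from $H$ by weak reductions. Join them by a sequence as in (G3), with $g=\ell+1$. Suppose that it has more than one term. Neither end admits a weak reduction, so there is a first maximal term $\mathcal G$, and $\mathcal G_0$ is obtained from it by weak reductions.

Since $\mathcal G$ is critical, its thin levels are incompressible. By (G2), each is boundary-parallel or isotopic to a thin level of $\mathcal G_0$. So they are all tori, which contradicts the first paragraph. Hence $\mathcal G_0=\mathcal G_1$, and the signs agree.
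\end{proof}

\section{Heegaard Splittings of the Whitehead Manifold}\label{whitehead}

For $k<0$, define $S(P,k)$ to be the $|k|$-fold destabilization of $S(P,0)$. By Theorem B, it exists and is unique up to compact isotopy. A homeomorphism of $W$ can shift the tori $T_n$, so we first prove a statement which allows for this.

\begin{proposition}\label{shift}
Let $k,k'\geq0$. Suppose that a homeomorphism $h$ of $W$ takes $S(P,k)$ to $S(P',k')$. Then there is an integer $s$ such that $k=k'+s$ and the symmetric difference of $P+s$ and $P'$ is finite. If $h$ is properly isotopic to the identity, then $s=0$.
\end{proposition}

\begin{proof}
Write $S=S(P,k)$ and $S'=S(P',k')$. Name the sides so that $h$ preserves them.

We first find $s$. Choose $a\in P'$ with $h(K_0)\subset\interior K_a$. For large $n$, the interior of $h(K_n)$ contains $K_{a+1}$. The torus $h(T_n)$ is incompressible in the complement of $h(K_0)$, and hence in the complement of $K_a$. By (E1) it is isotopic there to a torus $T_{m(n)}$, and $m(n)>a$. The region between $h(T_n)$ and $h(T_{n+1})$ is a copy of $E$, so $m(n+1)=m(n)+1$. Thus $m(n)=n+s$ for some fixed $s$ and all large $n$.

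If $h$ is properly isotopic to the identity, then for large $n$ the track of $T_n$ misses $K_a$. Distinct tori $T_i$ are not homotopic outside $K_a$, so $s=0$.

Now let $n\in P$ be large. Choose $b\in P'$ with $h(K_n)\subset\interior K_{b-1}$. Let $H$ be the splitting of $Z_{a,b}$ induced by $S'$. By (S1), $S$ has a cut along $T_n$, so $S'$ has a cut along $h(T_n)$. By (S2), $H$ coincides with $S'$ near this torus, so $H$ also has a cut along it. Theorem \ref{unique} applies to this cut, and we use both of its conclusions.

First, $H$ induces a splitting of genus $n+s-a+1$ between $T_a$ and $h(T_n)$. The splitting which $S'$ induces on $h(K_n)$ is the amalgamation of this with a splitting of $K_a$ of genus $a+1+k'$. So it has genus $n+s+1+k'$. It is also the image of the splitting which $S$ induces on $K_n$, and this has genus $n+1+k$. Hence $k=k'+s$.

Second, the sign of $T_n$ for $S$ equals the sign of $T_{n+s}$ for $S'$. Let $\epsilon(n)$ be the product of these two signs. We have shown that $\epsilon(n)=1$ for all large $n\in P$. Applying the same argument to $h^{-1}$ shows that $\epsilon(n)=1$ for all large $n\in P'-s$.

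By (S3), $\epsilon(n)\neq\epsilon(n-1)$ exactly when $n$ belongs to the symmetric difference of $P$ and $P'-s$. If this set were infinite, $\epsilon$ would equal $-1$ at infinitely many of its elements. So it is finite.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B, stabilizing both surfaces the same number of times does not affect whether they are isotopic. So we may assume that $k,k'\geq0$. If the surfaces are properly ambient isotopic, Proposition \ref{shift} shows that $k=k'$ and that $P$ and $P'$ have finite symmetric difference.

Conversely, suppose that these two conditions hold. For large $n\in P$, the two surfaces coincide outside $K_n$. Name their sides so that the splittings agree there. By (S1), both induce splittings of $K_n$ of genus $n+1+k$. So they agree at infinity and have relative genus zero. They are isotopic by Theorem B.

Finally, suppose that $S(P,0)$ and $S(P',0)$ become homeomorphic after finitely many stabilizations. By Proposition \ref{shift}, $P'$ differs from a translate of $P$ by a finite set. For a given $P$ there are only countably many such $P'$. Since $\N$ has continuum many infinite subsets, there are continuum many classes.
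\end{proof}

By Frohman and Meeks' theorem, $\R^3$ has one infinite genus splitting. By Theorem C, the simplest wild contractible manifold has continuum many. Our arguments leave open whether anything lies in between.

\begin{question}
Is there a contractible open 3-manifold with more than one, but only countably many, Heegaard splittings of infinite genus?
\end{question}

\end{document}
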